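\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\td}{topdeg}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A short proof of two lower bounds on the Noether number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cziszter and Domokos proved that in non-modular characteristic the Noether number of a finite group $G$ satisfies $\beta(G)>\beta(H)$ for every proper subgroup $H$, and $\beta(G)\ge\beta(N)+\beta(G/N)-1$ for every normal subgroup $N$. We show that both statements come from a single inequality, valid for an arbitrary subgroup. It is proved in a few lines by computing the image of the invariants under one algebra homomorphism.
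\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a finite group $G$ and a field $\F$ in which $|G|$ is invertible. All modules over group algebras are assumed to be finite dimensional. For an $\F G$-module $W$ let $S(W)$ be its symmetric algebra with the standard grading, and let $S(W)^G$ be the subalgebra of $G$-invariants. If $Y=\bigoplus_{d\ge 0}Y_d$ is a graded vector space, put $Y_+=\bigoplus_{d>0}Y_d$ and $\td(Y)=\sup\{d\mid Y_d\ne 0\}$. The {\it Noether number} $\beta(G,W)$ is the largest degree in a minimal homogeneous generating system of $S(W)^G$. That is, $\beta(G,0)=0$ and
\[\beta(G,W)=\td\bigl(S(W)^G_+/(S(W)^G_+)^2\bigr)\ge 1\qquad\text{for }W\neq 0.\]
The supremum of these numbers over all $W$ is denoted by $\beta(G)$. We have $\beta(G)\le |G|$ by \cite{noether}, \cite{fleischmann}, \cite{fogarty}, so the supremum is attained.

Schmid \cite{schmid} used induced modules to show that $\beta(G)\ge\beta(H)$ for each subgroup $H$ of $G$. Strictness of this inequality was established in \cite{CzDSz} for several classes of groups, and then in general in \cite[Theorem 1.2]{CzD:4}, which reads as follows:

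\begin{theorem}[Cziszter--Domokos]\label{thm:main}
If $H$ is a proper subgroup of $G$, then
\begin{equation}\label{eq:strict}
\beta(G)>\beta(H).
\end{equation}
If $N$ is a normal subgroup of $G$, then
\begin{equation}\label{eq:normal}
\beta(G)\ge\beta(N)+\beta(G/N)-1.
\end{equation}
\end{theorem}

The proof in \cite{CzD:4}, the only one known to us, works with the {\it algebra of coinvariants} and its top degree,
\[S(W)_G=S(W)/S(W)^G_+S(W),\qquad b(G,W)=\td(S(W)_G).\]
It has three separate parts. Proper subgroups are treated by tracking cancellations in an auxiliary algebra with quadratic relations. Normal subgroups are treated by a case analysis on a spanning set of the invariants. Finally, the resulting bounds for $b$ are turned into bounds for $\beta$ by the equality $\beta(G)=\sup_W b(G,W)+1$ from \cite{CzD:3}, which requires the construction of a further module.

We replace these three parts by one argument. For a subgroup $H$ of $G$ and an $\F G$-module $U$ consider the graded algebra
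\[S(U)_{G,H}=S(U)\big/\bigl(S(U)^G_+,\ h\cdot u-u\ \big|\ h\in H,\ u\in U\bigr),\]
the largest factor of $S(U)_G$ on which $H$ acts trivially. Our main result is the following:

\begin{theorem}\label{thm:general}
Let $H$ be any subgroup of $G$, let $U$ be an $\F G$-module, and let $V$ be a non-zero $\F H$-module. Then
\[\beta(G,U\oplus\Ind_H^GV)\ge \td(S(U)_{G,H})+\beta(H,V).\]
\end{theorem}

Inequality \eqref{eq:strict} follows by taking $U=\F G$, and \eqref{eq:normal} follows by taking for $U$ a module over $G/N$. The only result quoted in the proof is the finiteness of the Noether number. The method goes back to Schmid, and is closest to the proof of \eqref{eq:normal} for abelian $G/N$ in \cite{CzD:2}; see Remark~\ref{remark:credit}.

Section~\ref{sec:induced} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:subgroups} the deduction of Theorem~\ref{thm:main}. Section~\ref{sec:kth} is not needed for these. There we recover the remaining theorems of \cite{CzD:4}, namely the bounds for the coinvariants of individual modules and their versions for the $k$th Noether number.

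\section{Lower bound from an induced module}\label{sec:induced}

Let $H$ be a subgroup of $G$, $U$ an $\F G$-module and $V$ an $\F H$-module. Set
\[X=\Ind_H^GV=\bigoplus_{gH\in G/H}g\cdot V,\qquad W=U\oplus X,\]
and abbreviate
\[A=S(U)_{G,H},\qquad P=S(W)^G_+,\qquad Q=S(V)^H_+.\]
We write $\tau^G(x)=\frac{1}{|G|}\sum_{g\in G}g\cdot x$ for the Reynolds operator. It is a degree preserving projection onto the algebra of invariants, and it is linear over that algebra.

Let $\alpha:S(U)\to A$ be the natural surjection. Let $\pi:S(X)\to S(V)$ be the algebra homomorphism that is the identity on $V$ and is zero on $g\cdot V$ for all $g\notin H$. Both maps are $H$-equivariant, where $H$ acts trivially on $A$. Hence
\[\varphi=\alpha\otimes\pi:\ S(W)=S(U)\otimes S(X)\longrightarrow A\otimes S(V)\]
is an $H$-equivariant surjection of graded algebras.

\begin{lemma}\label{lemma:image}
We have $\varphi(P)=A\otimes Q$.
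\end{lemma}

\begin{proof}
In the decomposition $P=S(U)^G_+\oplus(S(U)\otimes S(X)_+)^G$ the first summand is annihilated by $\varphi$. By equivariance the second one is mapped into $(A\otimes S(V)_+)^H$, which equals $A\otimes Q$ because $H$ acts trivially on $A$.

Conversely, take $u\in S(U)$ and $f\in Q$. Since $f$ has no constant term, $\pi(g\cdot f)=0$ for $g\notin H$. Therefore
\begin{equation}\label{eq:transfer}
\varphi(\tau^G(uf))=\frac1{|G|}\sum_{h\in H}\alpha(h\cdot u)\otimes (h\cdot f)=\frac{|H|}{|G|}\,\alpha(u)\otimes f,
\end{equation}
and these elements of $\varphi(P)$ span $A\otimes Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lemma:image} the homomorphism $\varphi$ maps $P$ onto $A\otimes Q$, and hence maps $P^2$ into $A\otimes Q^2$. So it induces a degree preserving surjection
\[P/P^2\longrightarrow A\otimes (Q/Q^2).\]
The top degree is $\beta(G,W)$ on the left and $\td(A)+\beta(H,V)$ on the right.
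\end{proof}

\begin{remark}\label{remark:credit}
For $U=0$, Lemma~\ref{lemma:image} is Schmid's observation from \cite{schmid}. The module $U\oplus\Ind_H^GV$, the map $\mathrm{id}\otimes\pi$ and invariants of the form $\tau^G(uf)$ appear in \cite[Section 3]{CzD:2}. There $H$ is normal, $G/H$ is abelian, and the image of $P$ is found with the help of characters. For an arbitrary normal subgroup acting trivially on $U$, the ideal generated by this image is determined in \cite[Lemma 3.1]{CzD:4}. The idea of gaining one degree from an additional direct summand occurs in \cite[Lemma 3.1]{CzD:3}.

What is added here is the choice of the target algebra $A$. The relations $h\cdot u=u$ make normality unnecessary, and factoring out $S(U)^G_+$ turns the image of $P$ into a single tensor product, from which the bound for $\beta$ can be read off.
\end{remark}

\section{Proper subgroups and normal subgroups}\label{sec:subgroups}

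We need the following standard estimate (see for example the proof of \cite[Corollary 3.2]{CzD:3}).

\begin{lemma}\label{lemma:reynolds}
Every $\F G$-module $U$ satisfies $\beta(G,U)\le b(G,U)+1$.
\end{lemma}

\begin{proof}
If $d-1>b(G,U)$, then $S(U)_d=S(U)_{d-1}U\subseteq S(U)^G_+S(U)_+$. Applying $\tau^G$ we get $S(U)^G_d\subseteq(S(U)^G_+)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \eqref{eq:strict} choose $V$ with $\beta(H,V)=\beta(H)$, and let $U=\F G$ be the regular module. The degree one component of $A=S(U)_{G,H}$ is $U/(L+U^G)$, where $L$ is the span of the elements $hg-g$ with $h\in H$, $g\in G$. The space $U/L$ has a basis indexed by the cosets $Hg$, and $\dim U^G=1$. Thus
\begin{equation}\label{eq:A1}
\dim A_1\ge|G:H|-1>0,
\end{equation}
and Theorem~\ref{thm:general} gives $\beta(G)\ge 1+\beta(H)$.

For \eqref{eq:normal} choose $V$ with $\beta(N,V)=\beta(N)$ and an $\F(G/N)$-module $U$ with $\beta(G/N,U)=\beta(G/N)$. Regard $U$ as an $\F G$-module. As $N$ acts trivially on it, $S(U)_{G,N}=S(U)_{G/N}$. Theorem~\ref{thm:general} and Lemma~\ref{lemma:reynolds} give
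\[\beta(G)\ge b(G/N,U)+\beta(N)\ge\beta(G/N)-1+\beta(N).\qedhere\]
\end{proof}

\begin{remark}
For $H=\{1\}$ and $V=\F$, Theorem~\ref{thm:general} says that $\beta(G,U\oplus\F G)\ge b(G,U)+1$. In view of Lemma~\ref{lemma:reynolds}, the equality $\beta(G)=\sup_Ub(G,U)+1$ of \cite{CzD:3} is therefore a third consequence of the same inequality.
\end{remark}

Other choices of $U$ can improve \eqref{eq:strict}, also for subgroups that are not normal. Here is an instance.

\begin{corollary}
If $\F=\mathbb{C}$ and $|G|$ is odd, then $\beta(G)\ge\beta(H)+2$ for every proper subgroup $H$ of $G$.
\end{corollary}

\begin{proof}
Let $U$ be a non-trivial irreducible summand of the permutation module $\Ind_H^G\mathbb{C}$, and let $L$ be the span of all $h\cdot u-u$ with $h\in H$, $u\in U$. Then $U/L\cong U^H$ is non-zero by Frobenius reciprocity. By a theorem of Burnside \cite{burnside}, a non-trivial irreducible complex representation of a group of odd order is never self-dual. Hence $S(U)$ has no non-zero $G$-invariants of degree $1$ or $2$. The degree two component of $S(U)_{G,H}$ is thus $S(U/L)_2\ne0$, and we apply Theorem~\ref{thm:general} to a module $V$ with $\beta(H,V)=\beta(H)$.
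\end{proof}

\section{Coinvariants and the $k$th Noether number}\label{sec:kth}

For a positive integer $k$ put
\begin{align*}
\beta_k(G,W)&=\td\bigl(S(W)^G/(S(W)^G_+)^{k+1}\bigr),\\
b_k(G,W)&=\td\bigl(S(W)/(S(W)^G_+)^kS(W)\bigr),
\end{align*}
and let $\beta_k(G)$ and $b_k(G)$ be the suprema over all $W$ (see \cite{CzD:1}, \cite{CzD:3}). Thus $\beta_1=\beta$ and $b_1=b$, and $\beta_k(G)\le k\beta(G)$ is finite. The next two statements are Theorems 4.1 and 4.2 of \cite{CzD:4}. For $k=r=s=1$ they contain Theorems 1.4 and 1.5 of that paper. The notation of Section~\ref{sec:induced} remains in force.

\begin{theorem}
For a proper subgroup $H$ of $G$, an $\F H$-module $V$ and $k\ge1$,
\[b_k(G,\Ind_H^GV)\ge\beta_k(H,V),\]
so that $b_k(G)\ge\beta_k(H)$. Moreover, $\beta_k(G)>\beta_k(H)$.
\end{theorem}

\begin{proof}
We may assume $V\neq0$. Let $U=\F G$. By \eqref{eq:A1} there is a $u\in U$ with $\alpha(u)\ne0$. Take a homogeneous $f\in Q\setminus Q^{k+1}$ of degree $\beta_k(H,V)$. By Lemma~\ref{lemma:image} we have $\varphi(P^{k+1})\subseteq A\otimes Q^{k+1}$, so \eqref{eq:transfer} shows that
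\[\tau^G(uf)\notin P^{k+1}.\]
Hence $\beta_k(G)\ge 1+\beta_k(H,V)$, which proves the last assertion. It also follows that $uf\notin P^kS(W)_+$, since $\tau^G$ maps this space into $P^{k+1}$. Therefore $f\notin(S(X)^G_+)^kS(X)$, and $b_k(G,X)\ge\deg(f)$.
\end{proof}

\begin{theorem}
For a normal subgroup $N$ of $G$, an $\F(G/N)$-module $U$, an $\F N$-module $V$ and $r,s\ge1$,
\[b_{r+s-1}(G,U\oplus\Ind_N^GV)\ge b_r(G/N,U)+b_s(N,V).\]
Moreover, $\beta_{r+s-1}(G)\ge\beta_r(G/N)+\beta_s(N)-1$.
\end{theorem}

\begin{proof}
Take $H=N$, and in the definition of $\alpha$ and $\varphi$ use the algebra
\[A=S(U)/(S(U)^G_+)^rS(U),\]
whose top degree is $b_r(G/N,U)$. The action of $N$ on $A$ is still trivial. So \eqref{eq:transfer} remains valid, and the first paragraph of the proof of Lemma~\ref{lemma:image} gives
\[\varphi(P)\subseteq J\otimes 1+A\otimes Q,\qquad\text{where }J=\alpha(S(U)^G_+).\]
Since $J^r=0$, a non-zero product has at most $r-1$ factors from $J\otimes1$. Hence
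\begin{equation}\label{eq:powers}
\varphi(P^{r+t-1})\subseteq A\otimes Q^t\qquad\text{for all }t\ge1.
\end{equation}
By the case $t=s$, the map $\varphi$ induces a graded surjection
\[S(W)/P^{r+s-1}S(W)\longrightarrow A\otimes\bigl(S(V)/Q^sS(V)\bigr),\]
and the first inequality follows.

Now choose $U$ and $V$ with $\beta_r(G/N,U)=\beta_r(G/N)$ and $\beta_s(N,V)=\beta_s(N)$. Take homogeneous elements $u\in S(U)\setminus\ker(\alpha)$ of degree $b_r(G/N,U)$ and $f\in Q\setminus Q^{s+1}$ of degree $\beta_s(N)$. By \eqref{eq:transfer} and the case $t=s+1$ of \eqref{eq:powers} we have $\tau^G(uf)\notin P^{r+s}$, so
\[\beta_{r+s-1}(G)\ge b_r(G/N,U)+\beta_s(N).\]
Finally, $b_r(G/N,U)\ge\beta_r(G/N,U)-1$ as in Lemma~\ref{lemma:reynolds}. Indeed, for $d-1>b_r(G/N,U)$ we have $S(U)_d\subseteq(S(U)^G_+)^rS(U)_+$, and applying $\tau^G$ yields $S(U)^G_d\subseteq(S(U)^G_+)^{r+1}$.
\end{proof}

\begin{thebibliography}{99}

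\bibitem{burnside} W. Burnside, Theory of Groups of Finite Order, 2nd ed., Cambridge University Press, 1911.

\bibitem{CzD:3} K. Cziszter and M. Domokos, On the generalized Davenport constant and the Noether number, Cent. Eur. J. Math. 11 (2013), 1605--1615; arXiv:1205.3416.

\bibitem{CzD:1} K. Cziszter and M. Domokos, Groups with large Noether bound, Ann. Inst. Fourier (Grenoble) 64 (2014), 909--944.

\bibitem{CzD:2} K. Cziszter and M. Domokos, The Noether number for the groups with a cyclic subgroup of index two, J. Algebra 399 (2014), 546--560. Cited with the numbering of arXiv:1205.3011.

\bibitem{CzD:4} K. Cziszter and M. Domokos, Lower bounds on the Noether number, Transform. Groups 24 (2019), 823--834. Cited with the numbering of arXiv:1706.03126.

\bibitem{CzDSz} K. Cziszter, M. Domokos and I. Sz\"oll\H{o}si, The Noether numbers and the Davenport constants of the groups of order less than 32, arXiv:1702.02997.

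\bibitem{fleischmann} P. Fleischmann, The Noether bound in invariant theory of finite groups, Adv. Math. 156 (2000), 23--32.

\bibitem{fogarty} J. Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem{noether} E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, Math. Ann. 77 (1916), 89--92.

\bibitem{schmid} B. J. Schmid, Finite groups and invariant theory, in: Topics in Invariant Theory (M.-P. Malliavin, ed.), Lecture Notes in Math. 1478, Springer, 1991, pp. 35--66.

\end{thebibliography}
\end{document}
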